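\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BX}{\mathcal{B}_X}
\newcommand{\lin}{\operatorname{span}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\w}{\widetilde}
\newcounter{prg}
\newcommand{\prg}[1]{\stepcounter{prg}\par\bigskip\noindent{\bf\theprg.\ #1}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{Step #1:}}

\newtheorem{teo}{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Symmetric generators and bundle structures\\ on toric Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

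{\small\noindent{\bf Abstract.}
Let $X$ be a smooth toric Fano variety whose centrally symmetric generators span a subspace of codimension $k$. We prove that $X$ is isomorphic in codimension one to a toric bundle with pseudo-symmetric fiber over a smooth toric Fano variety of dimension at most $2k$. The bound is optimal for every $k\geq2$.}

\bigskip

\noindent{\bf Introduction.}
Let $X$ be a smooth toric Fano variety of dimension $n$, with lattice $N$ and fan $\Sigma_X$, and let $G=G(\Sigma_X)$ be the set of primitive generators of the rays of $\Sigma_X$.

\begin{defi}
A generator $x$ is \emph{symmetric} if $-x\in G$. We write $H_X\subseteq N_\Q$ for the linear span of the symmetric generators.
\end{defi}

The basic examples with $H_X=N_\Q$ are $\pr1$, the Del Pezzo varieties $V^{2r}$ and the pseudo Del Pezzo varieties $\w V^{2r}$ (see section 2). Products of these are called \emph{pseudo-symmetric}. Voskresenski\u{\i} and Klyachko \cite{VK} showed that $X$ is such a product when $G=-G$, and Ewald \cite{Ew88} showed it when $\Sigma_X$ has two opposite maximal cones.

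Casagrande \cite{Cas} considered the set $\BX$ of smooth complete toric varieties with the same generators as $X$, that is, those equivariantly isomorphic to $X$ in codimension one. Each of them determines $X$, and she asked when one of them is a toric bundle with Fano fiber and Fano base. She proved that $X$ is pseudo-symmetric if $\dim H_X=n$, and that $\BX$ contains a bundle over $\pr1$ with pseudo-symmetric fiber if $\dim H_X=n-1$. When $H_X$ has codimension at least two, her theorem gives a bundle under the further assumption that $H_X$ contains more than $2\dim H_X$ generators.

Nill \cite{Ni06} later extended Ewald's classification to simplicial reflexive polytopes, and product decompositions under the different hypothesis that $\#G$ is close to $3n$ were found in \cite{Cas06,AJP,AN}. Given a single symmetric pair, the construction in \cite{Cas03b} leads by flips and blow-downs to a $\pr1$-bundle, whose base need not be Fano.

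We extend Casagrande's theorem to every codimension, with no further assumption and with optimal bounds.

\begin{thm}[theorems \ref{rank}, \ref{main}, \ref{blow} and proposition \ref{sharp}]
Let $X$ be a smooth toric Fano variety of dimension $n$, and set $k=n-\dim H_X$.
\begin{enumerate}[$\bullet$]
\item Some projective $X'\in\BX$ is a toric bundle with pseudo-symmetric fiber over a smooth toric Fano variety of dimension at most $2k$. In particular, the base has smaller dimension than $X$ whenever $\dim H_X>n/2$.
\item Some projective $X''\in\BX$ is obtained by at most $k$ smooth equivariant blow-ups from a toric bundle with pseudo-symmetric fiber over a smooth toric weak Fano variety of dimension $k$.
\item The generators outside $H_X$ span a subspace of dimension at most $2k$.
\item These three bounds are optimal whenever $k\geq2$ and $n\geq2k$. Moreover, for all $n\geq3$ and $0\leq m\leq n/2$, there is an $X$ with $\dim H_X=m$ such that no member of $\BX$ is a toric bundle with base and fiber of positive dimension.
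\end{enumerate}
\end{thm}

Thus the hypothesis $\dim H_X\geq n-1$ of \cite{Cas} for the existence of a bundle structure can be lowered to $\dim H_X>n/2$, and no further. The third statement is the main point, and the first two are deduced from it. Its proof starts from a lemma of \cite{Cas} on completing cones by symmetric generators, and ends with a count modelled on \cite{Cas06} and on \O bro's special facets \cite{Ob}.

Sections 1 and 2 contain background on the anticanonical polytope and on toric bundles. Section 3 studies the linear relations between a cone and the symmetric generators. We prove the third statement in section 4 and the others in section 5.

\prg{Faces and levels.}
From now on $X$ is a smooth toric Fano variety. Let $M$ be the lattice dual to $N$, and put
\[
\Delta=\{u\in M_\Q\,|\,u(g)\leq1\text{ for all }g\in G\},\qquad
B(u)=\{g\in G\,|\,u(g)=1\}.
\]
We call $u(g)$ the \emph{level} of $g$ at $u$. A subset $B\subseteq G$ is a \emph{face} if the cone $\langle B\rangle$ belongs to $\Sigma_X$, or equivalently if $B\subseteq B(u)$ for some $u\in\Delta$. A \emph{facet} is a face $F$ with $n$ elements. It is a basis of $N$, and we denote by $u_F\in M$ the form equal to $1$ on $F$.

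For a face $B$, the polytope $\Delta_B=\{u\in\Delta\,|\,B\subseteq B(u)\}$ has dimension $n-\#B$. Its vertices are the $u_F$ with $F\supseteq B$, and its relative interior consists of the $u$ with $B(u)=B$. In particular, a vector of $N_\Q$ is constant on $\Delta_B$ if and only if it lies in $\lin B$.

We use two standard facts.
\begin{enumerate}
\item[(F1)] If two generators $z,v$ do not form a face, then $z+v\in G\cup\{0\}$ (see \cite{Bat}).
\item[(F2)] If $F$ is a facet and $e\in F$, at most one generator has level $0$ at $u_F$ and negative $e$-coordinate in the basis $F$ (see \cite[lemma 5.5]{Ni05}).
\end{enumerate}

\begin{lemma}\label{levels}
Let $u\in\Delta\cap M$ and $B=B(u)$, and let $v\in G\sm\lin B$.
\begin{enumerate}[(a)]
\item If $u(v)=0$, then $B\cup\{v\}$ is a face.
\item If $u(v)=-1$ and $B\cup\{v\}$ is not a face, then $v-g\in\lin B$ for some generator $g$ with $u(g)=0$.
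\end{enumerate}
\end{lemma}
\begin{proof}
The fan of the orbit closure $V(\langle B\rangle)$ is smooth and complete. Hence there is a facet $F\supseteq B$ such that $v\equiv\sum_{g\in F\sm B}\mu_gg$ modulo $\lin B$, with integers $\mu_g\geq0$, not all zero. Then
\[
u_F(v)-u(v)=\sum_{g\in F\sm B}\mu_g\,(1-u(g))\geq1 .
\]
In case (a) we get $u_F(v)=1$. In case (b) we have $u_F(v)\leq0$, so the sum equals $1$.
\end{proof}

\prg{Toric bundles.}
Let $L\subseteq N_\Q$ be a subspace. Take a smooth complete fan in $L$, a smooth complete fan in $N_\Q/L$, and a lift to $N$ of each generator of the second fan. The sums of a cone of the first fan and a lifted cone of the second form a smooth complete fan in $N_\Q$. Its variety is a \emph{toric bundle}, whose fiber and base are given by the two fans \cite[chapter VI, theorem 6.7]{Ew96}. It is projective if the fiber and the base are. Note that the generators in $L$ are those of the fiber, while the other generators map bijectively onto those of the base.

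If $x_1,\dots,x_{2r}$ is a lattice basis and $x_0=-x_1-\dots-x_{2r}$, then $V^{2r}$ is the Fano variety with generators $\pm x_0,\pm x_1,\dots,\pm x_{2r}$, and $\w V^{2r}$ is the one with generators $x_0,\pm x_1,\dots,\pm x_{2r}$. We need the following part of Casagrande's theorem.

\begin{teo}[{\cite[theorem 5]{Cas}}]\label{cas}
There are a decomposition $H_X=H'\oplus K$ and a basis $x_1,\dots,x_m$ of $K$ such that:
\begin{enumerate}[(i)]
\item $G\cap H_X=(G\cap H')\cup\{\pm x_1,\dots,\pm x_m\}$;
\item $G\cap H'$ is the set of generators of a product of Del Pezzo and pseudo Del Pezzo varieties, with lattice $N\cap H'$;
\item the projection to $N_\Q/H'$ maps $G\sm H'$ bijectively onto the set of generators of a smooth toric Fano variety $W$.
\end{enumerate}
\end{teo}

\prg{Circuits and symmetric generators.}
In this section and the next, $H$ is any subspace spanned by symmetric generators; it may be smaller than $H_X$. We put
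\[
k=n-\dim H,\qquad S=\{x\in G\cap H\,|\,-x\in G\},\qquad A=G\sm H .
\]

\begin{defi}
A \emph{circuit} of a face $B$ is a minimal linearly dependent subset of $B\cup S$, where $x$ and $-x$ count as the same element for $x\in S$.
\end{defi}

Part (a) of the next lemma is \cite[lemma 6]{Cas}. Parts (b) and (c) extend to arbitrary faces the description given there of the relations inside $H$.

\begin{lemma}\label{odd}
Let $B$ be a face.
\begin{enumerate}[(a)]
\item A linearly independent subset of $B\cup S$ becomes a face after changing the signs of some of its elements in $S$. In particular, it is part of a basis of $N$.
\item Every circuit of $B$ has an odd number of elements, and carries a relation with coefficients $\pm1$.
\item Distinct circuits of $B$ are disjoint.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $B'$ is a face and $x\in S\sm\lin B'$, then $x$ is not constant on $\Delta_{B'}$, and its values at the vertices lie in $\{-1,0,1\}$. So $B'\cup\{x\}$ or $B'\cup\{-x\}$ is a face. Now iterate.

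(b) By (a), each element of a circuit $C$ is an integral combination of the others, so the coefficients can be taken to be $\pm1$. Since $B$ is independent, $C$ contains some $x\in S$. After changing signs, $C\sm\{x\}$ lies in a facet $F$. Neither $x$ nor $-x$ is in $F$, so $u_F(x)=0$. Applying $u_F$ to the relation shows that $\#C-1$ is even.

(c) Fix a maximal independent subset $I$ of $B\cup S$. Each remaining element $e$ lies in a unique circuit $C_e\subseteq I\cup\{e\}$. Suppose that $C_e$ meets $C_f$, with $e\neq f$. By (a), $I$ is independent modulo $2$. So the only nonempty subsets of $I\cup\{e,f\}$ with sum in $2N$ are $C_e$, $C_f$ and their symmetric difference $C$. By (a) again, $C$ is dependent over $\Q$. A circuit contained in $C$ has sum in $2N$, and is neither $C_e$ nor $C_f$, so it is $C$. But $\#C$ is even, against (b). Hence the $C_e$ are pairwise disjoint. Their relations span all relations, so there are no other circuits.
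\end{proof}

The polytope $\Delta^H=\Delta\cap H^\perp$ has dimension $k$ and contains the origin in its relative interior. If $u$ is one of its vertices, then $B(u)\cup S$ spans $N_\Q$, and so contains a basis of $N$. Therefore \emph{the vertices of $\Delta^H$ lie in $M$, and every element of $A$ has level $1$ at some vertex of $\Delta^H$.}

\begin{lemma}\label{move}
Let $u\in\Delta\cap M$, and let $d\in M$ be primitive. Assume that $d\leq0$ on $B(u)$ and that $\ker d$ is spanned by elements of $B(u)\cup S$. Then $\tau=\max\{s\,|\,u+sd\in\Delta\}$ is a positive integer, and $d(g)=1$ for all $g\in B(u+\tau d)\sm B(u)$. In particular $u+d\in\Delta$, and $d(g)\leq1$ for every generator with $u(g)\geq-1$.
\end{lemma}
\begin{proof}
Clearly $\tau>0$, and there exists $g\in B(u+\tau d)\sm B(u)$. Any such $g$ has $d(g)>0$. By lemma \ref{odd}(a) for the face $B(u+\tau d)$, it completes a basis of $\ker d$ to a basis of $N$. So $d(g)=1$ and $\tau=1-u(g)\in\Z$. Finally, $u(g)\geq-1$ and $d(g)\geq2$ would force $\tau=1$ and $g\in B(u+d)\sm B(u)$, a contradiction.
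\end{proof}

\begin{lemma}\label{barrier}
\begin{enumerate}[(a)]
\item Let $C$ be a circuit of a facet $F$, and let $v\in A$ have level $0$ at $u_F$. In the basis $F$, the coordinates of $v$ at the elements of $F\cap C$ are nonnegative.
\item Let $B$ be a face such that $B\cup S$ spans $N_\Q$, and let $C$ be a circuit of $B$. Let $d\in H^\perp$ satisfy $d\leq0$ on $B$ and $d=0$ on $B\sm C$. Then every generator $v$ with $d(v)>0$ has level at most $-1$ on all of $\Delta_B$. If it has level $-1$ at a relative interior point of $\Delta_B$, then $v\in\lin B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By the proof of lemma \ref{odd}(c), $C$ consists of $F\cap C$ and one element $x\in S$, with $u_F(x)=0$. For each $e\in F\cap C$, one of $\pm x$ has negative $e$-coordinate. Now apply (F2).

(b) Let $F\supseteq B$ be a facet. Each $f\in F\sm(B\cup S)$ lies in a circuit of $F$ contained in $B\cup S\cup\{f\}$. This circuit is disjoint from $C$, so $d(f)=0$. Hence $d\leq0$ on $F$ and $d=0$ on $F\sm C$. It follows that $v\in A\sm F$, and that $v$ has a negative coordinate on $F\cap C$. By (a), $u_F(v)\leq-1$. If the value $-1$ is attained in the relative interior of $\Delta_B$, then $v$ is constant on $\Delta_B$.
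\end{proof}

We call two distinct elements $y,y'\in A$ \emph{twins} if $y'-y\in H$.

\begin{lemma}\label{twins}
Let $y,y'$ be twins, and let $\Pi=\lin\{y,y'\}$.
\begin{enumerate}[(a)]
\item The set $\{y,y'\}$ is a face, and $X^\flat=V(\langle y,y'\rangle)$ is Fano.
\item If $g\in G\sm\Pi$, then $\{y,y',g\}$ is a face. If moreover $g\in A$, then $g\notin H+\Pi$.
\item $G\cap\Pi\subseteq S\cup\{\pm y,\pm y'\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The twins have level $1$ at the same vertices of $\Delta^H$. So they form a face, and they lie in a common circuit $C$ of that face. Let $F\supseteq\{y,y'\}$ be a facet, and put $d_F=-y^*-y'^*$ in the dual basis of $F$. The relation of $C$ involves $y$ and $y'$ with opposite signs, and no other circuit of $F$ involves them. So $d_F\in H^\perp$. The kernel of $d_F$ is spanned by $F\sm\{y,y'\}$ and $S$, so lemma \ref{move} applies at $u_F$. By lemma \ref{barrier}(a), no generator has $u_F(g)=0$ and $d_F(g)=1$. Therefore
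\[
u_F+2d_F\in\Delta\qquad\text{and}\qquad B(u_F+d_F)=F\sm\{y,y'\}.
\]
The form $u_F+d_F$ vanishes on $\Pi$. It equals $1$ on the generators of the maximal cone of $X^\flat$ given by $F$, and is at most $0$ on the other generators of $X^\flat$. This proves (a), and shows that the forms $u_F+d_F$ are the vertices of the polytope of $X^\flat$.

If $g\in G\sm\Pi$, one of these forms is positive on $g$, and then $g\in F\sm\{y,y'\}$. So $d_F(g)=0$. Since the kernel of $d_F$ on $H+\Pi=H+\Q y$ is $H$, we get (b).

Finally, let $g=\alpha y+\beta y'$ be a generator outside $S\cup\{y,y'\}$. By the description of $C$ in the proof of lemma \ref{barrier}(a), the other facet containing $F\sm\{y\}$ is obtained by adding an element of $S$, and its form is $u_F-y^*$. This facet does not contain $g$, so $\beta\leq0$. Likewise $\alpha\leq0$. Evaluating $u_F+2d_F$ gives $-\alpha-\beta\leq1$, whence (c).
\end{proof}

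\prg{The span of the remaining generators.}

\begin{teo}\label{rank}
Let $X$ be a smooth toric Fano variety, and let $H$ be a subspace of codimension $k$ spanned by symmetric generators. Then
\[
\dim\lin(G\sm H)\leq2k,\qquad\text{or equivalently}\qquad \dim\big(H\cap\lin(G\sm H)\big)\leq k .
\]
\end{teo}

\begin{proof}
The two inequalities are equivalent because $A$ spans $N_\Q/H$. We argue by induction on $k$, the case $k=0$ being trivial.

Suppose that there are twins $y,y'$, and use lemma \ref{twins}. The image $H^\flat$ of $H$ in $N_\Q/\Pi$ has codimension $k-1$, and is spanned by symmetric generators of the Fano variety $X^\flat$. Every element of $A\sm\Pi$ gives a generator of $X^\flat$ outside $H^\flat$. So $\dim\lin A\leq2+2(k-1)$. From now on we assume that \emph{there are no twins}.

We will study $A$ from an arbitrary vertex $u$ of $\Delta^H$ in steps 1--8, and then choose $u$ suitably. Put $B=B(u)\subseteq A$, and choose $J\subseteq S$ such that $B\cup J$ is a basis of $N$. We are free to change the signs of the elements of $J$. Stars denote the dual basis, and the coordinates of a vector are written
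\[
g=\sum_{b\in B}g_b\,b+t(g),\qquad t(g)=\sum_{x\in J}g_x\,x .
\]
Thus $u(g)=\sum_{b\in B}g_b$. The \emph{support} of $g$ is the set of elements of $B\cup J$ at which its coordinate is nonzero. For $g\in N$, let $\chi(g)\in\Z/2\Z$ be the sum of all its coordinates. Lemmas \ref{levels}, \ref{odd} and \ref{move} give the following.
\begin{enumerate}
\item[(R1)] If $g,g'\in G\sm(B\cup\pm J)$ are distinct and $B\cup\{g,g'\}$ is a face, then $g$ and $g'$ have disjoint supports.
\item[(R2)] Let $g\in G\sm(B\cup\pm J)$. If $B\cup\{g\}$ is a face, or if $u(g)=0$, then $\chi(g)=0$.
\item[(R3)] Let $x\in J$. Then $u\pm x^*\in\Delta$, and $|g_x|\leq1$ for all generators with $u(g)\geq-1$. If $g\in G\sm\pm J$ has $u(g)=0$ and $g_x=1$, then $B(u+x^*)=B\cup\{x,g\}$ by (R1). In particular there is at most one such $g$.
\end{enumerate}

Let $C_1,\dots,C_j$ be the circuits of $B$ that meet $B$. The relation of $C_i$ splits $C_i\cap B$ into two parts $C_i^+$ and $C_i^-$ such that
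\[
c_i=\sum_{b\in C_i^+}b-\sum_{b\in C_i^-}b\ \in H .
\]
Applying $u$ gives $\#C_i^+=\#C_i^-$, and this number is at least $2$ since there are no twins. The set $J\cup\{c_1,\dots,c_j\}$ is a basis of $H$. We call the elements of $E=B\sm\bigcup_iC_i$ \emph{free}; they are the $e\in B$ with $e^*\in H^\perp$. We have
\begin{equation}\label{sizes}
\#B=k+j,\qquad \#E\leq k-3j .
\end{equation}
For $e\in E$, lemma \ref{move} applies to $d=-e^*$, and we denote the resulting integer by $\tau(e)$. Finally we put
\[
E^\pm(g)=\{e\in E\,|\,\pm g_e>0\},\qquad A_l=\{g\in A\sm\lin B\,|\,u(g)=l\}.
\]

\step1 let $e\in E$. Then $u'=u-\tau(e)e^*$ is a vertex of $\Delta^H$, and $B(u')$ is obtained from $B$ by replacing $e$ with one or two generators. If there is one, it is free at $u'$, the other free elements at $u'$ are those of $E\sm\{e\}$, and $J$ can be used at $u'$. If there are two, $g$ and $g'$, then they are not free at $u'$, and $\tau(e)\geq2$; if moreover $\tau(e)=2$, then $B\cup\{g,g'\}$ is linearly dependent.

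\begin{proof}[Proof of step 1]
Let $g\in B(u')\sm B$. Then $g_e=-1$, so replacing $e$ with $g$ in $B\cup J$ gives a basis, and $u'$ is a vertex. If $g$ is the only new element, then $e^*$ vanishes on the rest of $B(u')\cup S$, so $B$ and $B(u')$ have the same circuits.

Any other new element $g'$ forms a circuit $C$ with part of the new basis, and $g\in C$ because $g'_e\neq0$. Circuits are disjoint, so there is at most one such $g'$. If $\tau(e)=1$, then $g$ and $g'$ have level $0$ at $u$. By (R2), $\chi+e^*$ is then odd on every element of $C$, which is impossible as $\#C$ is odd. If $\tau(e)=2$, then $u'(e)=-1$, and lemma \ref{barrier}(b) with $d=e^*$ gives $e\in\lin B(u')$.
\end{proof}

\step2 if $w\in A$ and $u(w)=0$, then $w_b\geq0$ for all $b\in B\sm E$. If $w\in A_0$, then
\[
w=\sum_{e\in E^+(w)}e-\sum_{e\in E^-(w)}e+t(w),\qquad \#E^+(w)=\#E^-(w)\geq1,
\]
and the support of $t(w)$ is nonempty, of even cardinality. If $v\in A_{-1}$, then $E^-(v)\neq\emptyset$, and $E^-(v)=\{e\}$ implies $v+e\in H$.

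\begin{proof}[Proof of step 2]
If $w\in\lin B$, apply lemma \ref{barrier}(a) to a facet containing $B$. If $w\in A_0$, then $B\cup\{w\}$ is a face. Its circuit through $w$ is odd and disjoint from the $C_i$. Together with $u(w)=0$ and $w\notin H$, this gives the assertions on $w$.

Let $v\in A_{-1}$. For $b\in C_i^+$ and $b'\in C_i^-$, lemma \ref{barrier}(b) with $d=-b^*-b'^*$ gives $v_b+v_{b'}\geq0$. So the coordinates of $v$ on $C_i\cap B$ have nonnegative sum, and the sum vanishes only if this part of $v$ is a multiple of $c_i$. Moreover $v_e\geq-1$ for $e\in E$, by lemma \ref{move}. The assertions on $v$ now follow from $\sum_{b\in B}v_b=-1$.
\end{proof}

\step3 if $w,w'\in A_0$ are distinct, then either their supports are disjoint, or $t(w')=-t(w)$.

\begin{proof}[Proof of step 3]
By (R3), we never have $w_x=w'_x\neq0$ with $x\in J$. So if $t(w')\neq-t(w)$, we may assume that $w_x=1$ and $w'_x=0$ for some $x\in J$. Then $w'$ has level $0$ at $u+x^*$, and $B(u+x^*)=B\cup\{x,w\}$. If $w'$ were in the span of this set, $t(w')$ would be a nonzero multiple of $t(w)-x$, whose support has odd cardinality. So $B\cup\{w,w'\}$ is a face by lemma \ref{levels}(a), and (R1) applies.
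\end{proof}

\step4 if $v\in A_{-1}$ is not in $\lin(B\cup A_0)$, then $\tau(e)=2$ for all $e\in E^-(v)$.

\begin{proof}[Proof of step 4]
We have $v_e=-1$, so $\tau(e)\leq2$. Suppose that $\tau(e)=1$. At $u'=u-e^*$, the element $e$ is replaced by a single $w\in A$, with $u(w)=0$ and $w_e=-1$. Since $\chi(w)=0$, the sum of the coordinates in the new basis is $\chi+e^*$ modulo $2$. As $u'(v)=0$, (R2) at $u'$ gives $\chi(v)=1$.

Hence $B\cup\{v\}$ is not a face, and the support of $t(v)$ has even cardinality. By lemma \ref{levels}(b), $t(v)=t(g)$ for a generator $g$ with $u(g)=0$. Then $g\notin\pm J$, and the hypothesis on $v$ forces $g\in H$. In particular $g_e=0$ and $u'(g)=0$.

Choose $x\in J$ with $v_x=g_x=1$. By (R3), $w_x\leq0$. In the new basis, the $x$-coordinate of a vector $h$ is $h_x+h_ew_x$. This is $1$ for $g$, and $1-w_x\geq1$ for $v$, which contradicts (R3) at $u'$.
\end{proof}

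\step5 if $w,w'\in A_0$ have disjoint supports and $v\in A_{-1}$, then $E^-(v)$ cannot meet both $E^+(w)$ and $E^+(w')$.

\begin{proof}[Proof of step 5]
Suppose that it does. Choose the signs in $J$ so that $t(w)=\sum_{x\in I}x$ and $t(w')=\sum_{x\in I'}x$, with $I,I'\subseteq J$ disjoint. Apply lemma \ref{barrier}(b) to the face $B\cup\{w\}$ and to $d=-z^*$, where $z\in E^-(v)\cap E^+(w)$. We get
\begin{equation}\label{wall}
v\text{ has level at most $-1$ on }\Delta_{B\cup\{w\}} .
\end{equation}
For $x\in I$ and $x'\in J\sm I$, the points $u+x^*\pm x'^*$ lie in $\Delta_{B\cup\{w\}}$, by (R3) and lemma \ref{move}. Hence $v_x+|v_{x'}|\leq0$. The same holds with $I'$ in place of $I$. Since $t(v)\neq0$, it follows that $v_x=-1$ for all $x\in I\cup I'$.

Take $x\in I$ and distinct $x_1,x_2\in I'$, and put $u_1=u+x^*-x_1^*\in\Delta_{B\cup\{w\}}$. By \eqref{wall}, $u_1-x_2^*\notin\Delta$. By lemma \ref{move}, some $g\in B(u_1)$ has $g_{x_2}<0$. This $g$ is not in $B\cup\pm J\cup\{w\}$, so $g_x=0$ by (R1). Thus $g$ has level $1$ at $u-x_1^*$, and $B(u-x_1^*)=B\cup\{-x_1,g\}$. Lemma \ref{move} now gives $u-x_1^*-x^*\in\Delta$. At this point all the elements of $B\cup\{g,v\}$ have level $1$. But $g\neq v$, and both supports contain $x_1$, against (R1).
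\end{proof}

\step6 let $z,v\in A$ with $z+v\in H\sm\{0\}$. Then $u(z)=\pm1$. As this holds at every vertex, $\tau(z)=2$ whenever $z\in E$.

\begin{proof}[Proof of step 6]
Otherwise $u(z)=u(v)=0$. Write $z+v=\sum_in_ic_i+t(z)+t(v)$. By step 2, the coordinates of $z+v$ on $B\sm E$ are nonnegative, so all the $n_i$ vanish. Hence $t(z)+t(v)\neq0$. The supports of $z$ and $v$ meet in $B$, so by step 3 we may assume that $t(v)=0$.

Thus $z+v=t(z)$ is a sum of an even number of independent symmetric generators. By lemma \ref{odd}(b), $\{z,v\}$ is not a face, and by (F1), $t(z)\in G$. The two generators $z$ and $t(z)$ contradict (R3).
\end{proof}

Let $D$ be the set of those $z\in A$ for which there exist $v,y,y'\in A$ with
\begin{equation}\label{D}
z+v\in H\sm\{0\},\qquad y+y'-z\in H\sm\{0\}.
\end{equation}
This set does not depend on $u$. For each $z\in D$ we fix such $v,y,y'$.

\step7 let $z\in D\cap B$. Up to exchanging $y$ and $y'$, the elements $z,y$ are distinct and free, $y'\in A_0$, and $y'=z-y+t(y')$.

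\begin{proof}[Proof of step 7]
Since $u(y)+u(y')=1$, we may assume that $y\in B$ and $u(y')=0$. We have $y\neq z$ because $y'\notin H$. Write $y'=z-y+\sum_in_ic_i+t(y')$. If $n_i\neq0$, then $n_ic_i$ has at least two negative coordinates, so $y'$ has a negative coordinate on $B\sm E$, against step 2. Hence all the $n_i$ vanish, and $t(y')\neq0$. By step 2, $z$ and $y$ are free.
\end{proof}

\step8 let $z\in D\cap A_{-1}$. Up to exchanging $y$ and $y'$, the following hold.
\begin{enumerate}[(a)]
\item We have $u(y')=-2$ and $E^-(y')=\{v,y\}$, with $\tau(v)=2$ and $\tau(y)=3$.
\item Distinct elements $z\in D\cap A_{-1}$ give distinct elements $y$.
\item If $w\in A_0$ and $E^+(w)=\{y\}$, then $y'\in\lin(B\cup\{z,w\})$.
\end{enumerate}

\begin{proof}[Proof of step 8]
We have $v\in B$ and $z\equiv-v$ modulo $H$. As $E^-(z)\neq\emptyset$, the element $v$ is free, and $\tau(v)=2$ by step 6. At the vertex $u'=u-2v^*$ the generator $z$ has level $1$, and it is free by step 7. So $B(u')$ is $B$ with $v$ replaced by $z$. By steps 7 and 1, we may assume that $y\in E\sm\{v\}$. Then $y'\equiv-v-y$ modulo $H$, so $u(y')=-2$ and $E^-(y')=\{v,y\}$.

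By step 1 at $u'$, the point $u''=u'-y^*$ is a vertex, and $B(u'')$ is $B(u')$ with $y$ replaced by $y'$. The dual vector of $z$ at $u''$ is $y^*-v^*$. By step 6, $u''-2(y^*-v^*)=u-3y^*$ lies in $\Delta$. Since $y'$ has level $1$ there, $\tau(y)=3$. This proves (a).

Suppose that another $\w z\in D\cap A_{-1}$, with data $\w v,\w y,\w y'$, has $\w y=y$. Then $\w v\neq v$, as there are no twins. The element $\w v$ is free at $u''$, with dual vector $\w v^*$, so $u''-2\w v^*$ is a vertex by step 6. There $z,y',\w z,\w y'$ all have level $1$, and $z$ differs from the other three. Since $z-y'-\w z+\w y'\in H$, the element $z$ is not free at this vertex, against step 7. This proves (b).

In (c), write $w=y-e+t(w)$. Then $\tau(e)=1$, so $e\neq v$, and $w$ has the same expression at $u'$. Step 3 at $u'$ applies to $w$ and $y'$, whose supports both contain $y$. It gives $y'+w=z-e$.
\end{proof}

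We now choose the vertex. Since $0\in\Delta^H$, we can take $u$ such that
\[
\sum_{g\in A\sm D}u(g)\geq0 .
\]
Extend $B$ to a basis $B\cup P_0\cup P_1\cup P_2$ of $\lin A$, by adding first as many elements of $A_0$ as possible (the set $P_0$), then as many elements of $A_{-1}$ as possible (the set $P_1$), and finally a set $P_2$ of elements of level at most $-2$. Let $R$ be the set of elements of $A\sm P_2$ of level $-2$. By step 6, $D$ is disjoint from $P_2\cup R$. So the choice of $u$ gives
\begin{equation}\label{budget}
\#(P_1\sm D)+2\,\#P_2+\#R\leq\#(B\sm D).
\end{equation}

Next we put marks of three kinds on the elements of $E$.
\begin{enumerate}[(i)]
\item For $w\in P_0$, mark two elements of $E^-(w)$ if $\#E^-(w)\geq2$. Otherwise mark the unique element of $E^-(w)$ and the unique element $z_w$ of $E^+(w)$.
\item For $v\in P_1$, mark one element of $E^-(v)$, different from all the $z_w$ if possible.
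\item For $z\in P_1\cap D$, mark the element $y$ of step 8.
\end{enumerate}
No element gets two marks of the same kind. This follows from step 3 for (i), from steps 4 and 1 for (ii), and from step 8(b) for (iii). The function $\tau$ equals $1$ on each $E^-(w)$, equals $2$ on the elements marked in (ii), and equals $3$ on those marked in (iii). So every element has at most two marks, and an element with two marks is some $z_w$.

Suppose that the second mark of $z_w$ comes from $v\in P_1$, as in (ii). Then every element of $E^-(v)$ is of the form $z_{w'}$, so $E^-(v)=\{z_w\}$ by steps 3 and 5. By step 2, the vectors $z_w+v$ and $w+e-z_w$ lie in $H$, where $E^-(w)=\{e\}$. They are nonzero because $v,w\notin\lin B$. Thus $z_w\in B\cap D$.

Suppose instead that the second mark is of kind (iii), so that $z_w=y$. Then $y'\in R$ by step 8(c), and $y'$ determines $y$ by step 8(a).

So at most $\#(B\cap D)+\#R$ elements have two marks. Counting all the marks gives
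\begin{equation}\label{marks}
2\,\#P_0+\#P_1+\#(P_1\cap D)\leq\#E+\#(B\cap D)+\#R .
\end{equation}
Adding \eqref{budget} and \eqref{marks}, and using \eqref{sizes}, we obtain
\[
2(\#P_0+\#P_1+\#P_2)\leq\#B+\#E\leq2k-2j .
\]
Therefore $\dim\lin A\leq(k+j)+(k-j)=2k$.
\end{proof}

\prg{Bundle structures.}
In this section $k=n-\dim H_X$.

\begin{teo}\label{main}
There is a projective $X'\in\BX$ which is a toric bundle over a smooth toric Fano variety of dimension at most $2k$. Its fiber is the product of a power of $\pr1$ and of all the Del Pezzo and pseudo Del Pezzo varieties in theorem \ref{cas}.
\end{teo}
\begin{proof}
We first work on the Fano variety $W$ of theorem \ref{cas}, with set of generators $G_W$ and polytope $\Delta_W$. We identify $K$ with its image in $N_\Q/H'$. It has codimension $k$, and $G_W\cap K=\{\pm x_1,\dots,\pm x_m\}$. By theorem \ref{rank}, the lattice
\[
\Lambda=\lin(G_W\sm K)\cap(\Z x_1\oplus\dots\oplus\Z x_m)
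\]
has rank at most $k$. Let $\delta_i\in\operatorname{Hom}(\Lambda,\Z/2\Z)$ be the $x_i$-coordinate modulo $2$. The $\delta_i$ span a vector space of dimension at most $k$. So $\sum_{i=1}^m\delta_i=\sum_{i\in T}\delta_i$ for some $T\subseteq\{1,\dots,m\}$ with $\#T\leq k$, that is,
\begin{equation}\label{even}
\sum_{i\notin T}\delta_i=0 .
\end{equation}

Put $L=\lin\{x_i\,|\,i\notin T\}$, and apply section 3 to $W$, with $L$ in the role of $H$. Let $u$ be a vertex of $\Delta_W\cap L^\perp$. We claim that $B(u)$ has no circuits. A circuit would give a relation
\[
\sum_{b\in B'}\pm b=\sum_{i\in I}\pm x_i,\qquad B'\subseteq B(u),\quad I\cap T=\emptyset .
\]
Applying $u$ shows that $\#B'$ is even, so $\#I$ is odd by lemma \ref{odd}. Each $b\in B'$ either lies outside $K$, or is $\pm x_i$ with $i\in T$. Moving the latter terms to the right, we get an element of $\Lambda$ that violates \eqref{even}. This proves the claim.

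By lemma \ref{odd}(a), each $B(u)$ therefore maps bijectively onto a basis of the quotient lattice. Let $Q$ be the convex hull of the images of $G_W\sm L$ modulo $L$. It is the polar of $\Delta_W\cap L^\perp$, so its facets are the simplices on these bases. Hence $Q$ defines a smooth toric Fano variety $Z$, of dimension $k+\#T\leq2k$. Every element of $G_W\sm L$ belongs to some $B(u)$, and two elements with the same image belong to the same sets $B(u)$. So $G_W\sm L$ maps bijectively onto the generators of $Z$.

Now return to $X$. The set $G\cap(H'\oplus L)$ is the set of generators of the product in the statement, and the rest of $G$ maps bijectively onto the generators of $Z$. The construction of section 2 gives $X'$.
\end{proof}

If we allow blow-ups and a base with nef and big anticanonical class, the fiber can fill all of $H_X$.

\begin{teo}\label{blow}
There is a projective $X''\in\BX$ which is obtained by at most $k$ smooth equivariant blow-ups from a toric bundle over a smooth toric weak Fano variety of dimension $k$. The fiber of this bundle is the pseudo-symmetric variety with generators $G\cap H_X$.
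\end{teo}
\begin{proof}
Take $H=H_X$, and let $Q$ be the convex hull of the image $\overline A$ of $A$ in $N_\Q/H$. It is the polar of $\Delta^H$, and $\overline A$ lies on its boundary. Star subdivisions at all the points of $\overline A$ turn the fan over the faces of $Q$ into a projective simplicial fan with set of generators $\overline A$. Each maximal cone is generated by images of elements of some $B(u)$, with $u$ a vertex of $\Delta^H$. So the corresponding variety $Y$ is smooth by lemma \ref{odd}(a), and weak Fano. Lift each point of $\overline A$ to an element of $A$, and let $X_0\to Y$ be the resulting bundle with the stated fiber.

Let $y,y'$ be twins. No element of $A$ is symmetric, so lemma \ref{twins} gives
\begin{equation}\label{two}
A\cap(H+\Q y)=\{y,y'\}.
\end{equation}
Thus $X_0$ has all the generators of $X$, except for one element $y'$ in each pair of twins. The circuit through $y,y'$ gives $y'=y+\sum_{x\in I}x$, with $I\subseteq S$ linearly independent.

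We have $I\subseteq K$, in the notation of theorem \ref{cas}. Indeed, a symmetric generator in $H'$ lies in a circuit contained in $H'$, either of the empty face or of a face $\{x_0\}$, where $x_0$ is the non-symmetric generator of a pseudo Del Pezzo factor. In the second case $\{y,y',x_0\}$ is a face by lemma \ref{twins}. In both cases this circuit is disjoint from $I$, by lemma \ref{odd}(c).

By \eqref{two} and lemma \ref{twins}, any other pair of twins $\w y,\w y'$ gives a pair of twins of $X^\flat$. So $\{y,y',\w y,\w y'\}$ is a face, and the corresponding sets $I$ and $\w I$ are disjoint, even up to sign. The differences $y'-y$ are therefore linearly independent vectors of $H\cap\lin A$. By theorem \ref{rank}, there are at most $k$ pairs of twins.

The sets $\{y\}\cup I$ are pairwise disjoint, and each generates a cone in the fan of $X_0$. Blowing up the corresponding invariant subvarieties, one after the other, adds exactly the missing generators $y'$.
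\end{proof}

\begin{remark}
If $k=1$, there are no twins, since \eqref{two} would contradict the completeness of $\Sigma_X$. So theorem \ref{blow} and its proof give back the cases $\dim H_X=n$ and $\dim H_X=n-1$ of \cite[proposition 7]{Cas}. The examples below show that from $k=2$ on, neither the factor $2$ in theorem \ref{main} nor the blow-ups in theorem \ref{blow} can be avoided.
\end{remark}

Let $k\geq2$ and $0\leq m\leq k$. Write the generators of $\pr k\times(\pr1)^m$ as $y_0,\dots,y_k$ and $\pm x_1,\dots,\pm x_m$. Let $X_{k,m}$ be obtained by successively blowing up $V(\langle x_i,y_i\rangle)$ for $i=1,\dots,m$. The new generators are $z_i=x_i+y_i$.

\begin{prop}\label{sharp}
Let $s\geq0$ and $X=X_{k,m}\times(\pr1)^s$.
\begin{enumerate}[(a)]
\item The variety $X$ is Fano, $H_X$ has codimension $k$, and $\dim\lin(G\sm H_X)=k+m$.
\item If $X'\in\BX$ is a toric bundle with pseudo-symmetric fiber, its base has dimension at least $k+m$. In theorem \ref{blow}, at least $m$ blow-ups are needed.
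\item If $s=0$, no member of $\BX$ is a toric bundle with base and fiber of positive dimension.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The primitive relations of $X_{k,m}$ are
\[
x_i+(-x_i)=0,\qquad x_i+y_i=z_i,\qquad (-x_i)+z_i=y_i\qquad(1\leq i\leq m),
\]
together with
\[
\sum_{i\in I}z_i+\sum_{i\in\{0,\dots,k\}\sm I}y_i=\sum_{i\in I}x_i\qquad(I\subseteq\{1,\dots,m\}).
\]
Their degrees are $2$, $1$, $1$ and $k+1-\#I\geq1$. So $X$ is Fano by Batyrev's criterion \cite{Bat}. Since $k\geq2$, no $y_i$ or $z_i$ is symmetric, and the rest of (a) follows.

(b) Let $X'\in\BX$ be any toric bundle, and let $L$ be the subspace of its fiber. Distinct generators outside $L$ have distinct images modulo $L$. Hence, for $1\leq i\leq m$,
\begin{equation}\label{triple}
\text{if $L$ contains one of $x_i,y_i,z_i$, it contains all three.}
\end{equation}
If the fiber is pseudo-symmetric, then $L$ is spanned by symmetric generators. So it contains none of $x_1,\dots,x_m$, and $\dim L\leq s$. Similarly, a bundle with $L=H_X$ cannot have both $y_i$ and $z_i$ as generators.

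(c) Let $s=0$ and $L\neq0$. The generators in $L$ are those of a complete fan, so they span $L$ and satisfy a relation with all coefficients positive. By \eqref{triple}, they do not all lie in $H_X$. Modulo $H_X$, this relation is a positive multiple of $y_0+\dots+y_k=0$. So $L$ contains $y_i$ or $z_i$ for every $i$, and $L=N_\Q$ by \eqref{triple}.
\end{proof}

Taking $m=k$ and $s=n-2k$ shows that the bounds in theorems \ref{rank}, \ref{main} and \ref{blow} are optimal for $k\geq2$ and $n\geq2k$. Taking $k=n-m$ and $s=0$ gives the last assertion of the theorem in the introduction.

\bigskip

\end{document}
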